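\documentclass[12pt]{amsart}

\numberwithin{equation}{section}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bv{{\mathbf v}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\hS{{\widehat S}}
\DeclareMathOperator{\Var}{Var}

\title[CLT for random walk in Markovian environment]{A short proof of the CLT for random walk in Markovian environment.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We derive the annealed and the quenched CLT for a random walk driven by independent finite Markov chains from one elementary coupling estimate.
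\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A random walk in an environment that forgets its past quickly is expected to be diffusive in every dimension. For Markovian environments this was first shown under smallness assumptions (\cite{BMP, BZ, DKL}, among others). Dolgopyat and Liverani \cite{DL} removed such assumptions when the sites evolve as independent finite Markov chains. They show that the sequence of states met by the walk is governed by a Gibbs measure, which gives the annealed CLT. For the quenched CLT they appeal to the martingale approximation and the two-walk estimates of \cite{DKL}. Later work includes the annealed CLT of \cite{RV} for uniformly mixing environments, its quenched counterpart in \cite{BV}, which again rests on \cite{DKL}, and the treatment of a related conductance model by regeneration times in \cite{CS}.

This note gives a self-contained proof of the theorem of \cite{DL}. It needs no transfer operators, no invariant measure for the environment seen from the particle, and no regeneration times. Everything follows from one fact: changing the initial environment moves the law of the position by a bounded amount, uniformly in time.

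The model is as follows. Let $\cA$ be a finite set and $(p_{ab})$ a stochastic matrix on $\cA$ with positive entries. The environment is $x=\{x_u^n\}_{u\in\bZ^d,\,n\geq0}$. Given the initial configuration $x^0$, the sequences $\{x^n_u\}_{n\geq 0}$ are independent Markov chains with transition matrix $(p_{ab})$. The law of $x^0$ is arbitrary; in particular it may be the stationary one. Fix a finite set $\Lambda\subset\bZ^d$ and, for every $a\in\cA$, a probability vector $q_a=(q_{a,v})_{v\in\Lambda}$. Given $x$, the walk $S_n$ is the Markov chain with $S_0=0$ which, when at site $u$ at time $n$, moves to $u+v$ with probability $q_{x^n_u,v}$. We write $\bP$ for the joint law of the environment and the walk, and $\bE$ for its expectation.

\begin{theorem}
\label{th-main}
For every $d\geq1$ there are $\bv\in\bR^d$ and a symmetric $d\times d$ matrix $\Sigma\geq0$, neither depending on the law of $x^0$, with the following properties.
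\begin{enumerate}[(a)]
\item As $n\to\infty$,
\[
\frac1n\,\bE(S_n)\to\bv\qquad\text{and}\qquad
\frac{S_n-n\bv}{\sqrt n}\Longrightarrow\cN(0,\Sigma^2)\ \text{ under }\bP .
\]
\item If no proper affine subspace of $\bR^d$ contains the supports of all the $q_a$, then $\Sigma>0$.
\item If at least one $q_a$ is not a point mass then, for almost every $x$, the conditional law of $(S_n-n\bv)/\sqrt n$ given $x$ converges to $\cN(0,\Sigma^2)$. If every $q_a$ is a point mass and $\Sigma\neq0$, this convergence fails.
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite{DL} the quenched CLT is stated under the sole hypothesis $\Sigma>0$. That statement needs a small correction. Take $d=1$, $\cA=\Lambda=\{-1,1\}$, $p_{ab}=\frac12$ and $q_{a,a}=1$, with a stationary environment. Under $\bP$ the walk is a simple random walk, so $\Sigma=1$, but it is deterministic given $x$. Part (c) shows that deterministic walks are the only exception. It thus proves the assertion of \cite{DL} in every case where it is true, and it allows $\Sigma$ to be singular. The same obstruction is familiar for environments that are independent in time \cite{RAS1, JRA}.
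\end{rem}

Several ideas are borrowed. Lemma \ref{lm-mix} is a discrete time version of the restarted coupling of Redig and V\"ollering \cite{RV}, applied here to Lipschitz functions of the position. The proof of (b) also follows \cite{RV}, and that of (a) is Bernstein's method of blocks. Deducing a quenched CLT from the variance of quenched expectations goes back to Bolthausen and Sznitman \cite{BS}, and such variances are bounded by intersections of two walks in \cite{BeZ, RAS2, DKL}. The simplification comes from observing that the coupling estimate alone yields both the variance bound and, by a Tanaka-type argument of a few lines, the intersection bound.

\section{Two inequalities}
\label{sec:tools}

Apart from textbook facts on martingales and weak convergence, we use only the following two classical results.

\begin{proposition}[\bf Azuma--Hoeffding inequality]{\rm(\cite{Az})}
\label{PrAz}
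If $M_0,\dots,M_m$ is a real martingale with $|M_j-M_{j-1}|\leq L$, then
\[
\bP(|M_m-M_0|\geq s)\leq 2e^{-s^2/(2mL^2)}\qquad\text{for all }s>0.
\]
In particular $\bE|M_m-M_0|^8\leq CL^8m^4$ with an absolute constant $C$.
\end{proposition}

\begin{proposition}[\bf Efron--Stein inequality]{\rm(\cite[Section 3.2]{BLM})}
\label{PrES}
Let $N$ be a real function of finitely many independent random variables $\xi_y$. If altering $\xi_y$ alone changes $N$ by at most $c_y$, then $\Var N\leq\sum_y c_y^2$.
\end{proposition}

\section{Dependence on the initial environment}
\label{sec:mix}

Choose $R\geq1$ with $|v|\leq R$ on $\Lambda$, and $\lambda\in(0,1)$ with $p_{ab}\geq1-\lambda$ for all $a,b$. Put $\gamma=\lambda^{1/R}$. The letter $C$ denotes constants that do not depend on time and may change from line to line. We write $\bE_\eta$ for the expectation when $x^0=\eta$, and $(\tau_u\eta)_y=\eta_{u+y}$.

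Let $S'$ be a second walk in the same environment, independent of $S$ given $x$, and let $\cF_k=\sigma(x^j,S_j,S'_j:j\leq k)$. By the Markov property and translation invariance,
\begin{equation}
\label{EqMarkov}
\bE\big(F(S_{k+m})\,|\,\cF_k\big)=f(S_k,x^k),\quad\text{where }
f(u,\eta)=\bE_{\tau_u\eta}F(u+S_m),
\end{equation}
and likewise for $S'$.

\begin{lemma}
\label{lm-mix}
There is a constant $K$ such that, for every $n\geq0$, every $1$-Lipschitz $F:\bR^d\to\bR$ and all configurations $\eta,\zeta$,
\begin{enumerate}[(a)]
\item $|\bE_\eta F(S_n)-\bE_\zeta F(S_n)|\leq K$;
\item $|\bE_\eta F(S_n)-\bE_\zeta F(S_n)|\leq K\gamma^{|y|}$ if $\eta$ and $\zeta$ differ only at the site $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_n$ be the supremum of $|\bE_\eta F(S_j)-\bE_\zeta F(S_j)|$ over $j\leq n$, all $\eta,\zeta$ and all $1$-Lipschitz $F$. Then $D_0=0$ and $D_n\leq2Rn$.

We couple two copies $(x,S)$ and $(\tilde x,\tilde S)$ of the system. At each site, independently of the other sites, the two chains move independently until they agree, and together afterwards. Chains in states $a\neq a'$ agree one step later with probability $\sum_bp_{ab}p_{a'b}\geq1-\lambda$. The walks make identical steps until the stopping time
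\[
T=\inf\{k\geq0: x^k_{S_k}\neq\tilde x^k_{S_k}\},
\]
and use independent randomness from then on. Thus $S_k=\tilde S_k$ for $k\leq T$. Conditioning on the history of both copies up to time $T\wedge n$ and using the Markov property of each, we get
\begin{equation}
\label{EqRestart}
|\bE F(S_n)-\bE F(\tilde S_n)|\leq\bP(T<\infty)\,D_n .
\end{equation}
The walk cannot be at $u$ before time $t_u=\lceil|u|/R\rceil$. Hence
\begin{equation}
\label{EqCone}
T=\infty\quad\text{whenever}\quad x_u^{t_u}=\tilde x_u^{t_u}\ \text{ for all }u\in\bZ^d .
\end{equation}

To prove (a), condition on the first step of the walk and move the origin to $S_1$. Since $|S_1|\leq R$, this shows that $\bE_\eta F(S_{n+1})$ is within $R$ of an average of expectations of $F(S_n)$, in each of which the environment starts from a fixed configuration at time $-1$ and the walk starts at time $0$. The same holds for $\zeta$. To compare two such expectations, couple the environments from time $-1$ on. By \eqref{EqCone} and the independence of the sites,
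\[
\bP(T=\infty)\geq\delta:=\prod_{u\in\bZ^d}\big(1-\lambda^{1+t_u}\big),
\]
and $\delta>0$ because $\sum_u\lambda^{t_u}<\infty$. Now \eqref{EqRestart} gives
\[
D_{n+1}\leq2R+(1-\delta)D_n ,
\]
so $D_n\leq K:=2R/\delta$ for all $n$.

To prove (b), couple from $\eta$ and $\zeta$ at time $0$. Only the site $y$ can violate the condition in \eqref{EqCone}, so $\bP(T<\infty)\leq\lambda^{t_y}\leq\gamma^{|y|}$. Apply \eqref{EqRestart} again.
\end{proof}

By projecting on unit vectors, the lemma extends to vector valued and complex valued $F$. Since $\bE$ is an average of the $\bE_\eta$, the Markov property gives, for every such $1$-Lipschitz $F$,
\begin{equation}
\label{EqForget}
\big|\bE\big(F(S_{k+m}-S_k)\,|\,\cF_k\big)-\bE F(S_m)\big|\leq K .
\end{equation}

\begin{lemma}
\label{lm-drift}
There is $\bv\in\bR^d$, not depending on the law of $x^0$, such that $\hS_n=S_n-n\bv$ satisfies, for $0\leq k\leq n$,
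\begin{gather}
\label{EqMart}
\big|\bE(\hS_n\,|\,\cF_k)-\hS_k\big|\leq2K,\\
\label{EqMom}
\bE|\hS_n-\hS_k|^8\leq C(n-k)^4 .
\end{gather}
\end{lemma}

\begin{proof}
Let $e_n=\bE S_n$. By \eqref{EqForget}, $|e_{k+m}-e_k-e_m|\leq K$. So $e_{km}/(km)$ is within $K/m$ of $e_m/m$ and within $K/k$ of $e_k/k$. Hence $e_k/k$ has a limit $\bv$, with $|\bv|\leq R$ and $|e_m-m\bv|\leq K$. By Lemma \ref{lm-mix}(a) the limit is the same for all laws of $x^0$. A second use of \eqref{EqForget} gives \eqref{EqMart}.

It follows that the martingale $\bE(\hS_n|\cF_j)$, $k\leq j\leq n$, has increments bounded by $4K+2R$. It starts within $2K$ of $\hS_k$ and ends at $\hS_n$. Proposition \ref{PrAz}, applied to each coordinate, gives \eqref{EqMom}.
\end{proof}

\section{Two walks in the same environment}
\label{sec:two}

We first bound the fluctuations of quenched expectations by the expected number of meetings of $S$ and $S'$, and then estimate that number.

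\begin{lemma}
\label{lm-var}
If $x^0$ is deterministic then, for every $1$-Lipschitz $F:\bR^d\to\bR$,
\[
\Var\big(\bE(F(S_n)\,|\,x)\big)\leq C\sum_{k=1}^n\bP(S_k=S'_k).
\]
\end{lemma}

\begin{proof}
Let $\cH_k=\sigma(x^0,\dots,x^k)$. The martingale $N_k=\bE(F(S_n)|\cH_k)$ goes from the constant $N_0$ to $N_n=\bE(F(S_n)|x)$, so
\[
\Var N_n=\sum_{k=1}^n\bE\big[\Var(N_k\,|\,\cH_{k-1})\big].
\]
The probabilities $\rho_k(u)=\bP(S_k=u\,|\,x)$ are $\cH_{k-1}$ measurable. With $f$ as in \eqref{EqMarkov} for $m=n-k$, we have
\[
N_k=\sum_u\rho_k(u)f(u,x^k).
\]
Given $\cH_{k-1}$, the variables $x^k_y$ are independent, and $N_k$ depends on finitely many of them. By Lemma \ref{lm-mix}(b), altering $x^k_y$ changes $N_k$ by at most $K\sum_u\rho_k(u)\gamma^{|y-u|}$. Put $\Gamma=\sum_{z\in\bZ^d}\gamma^{|z|}$. Proposition \ref{PrES} and the Cauchy--Schwarz inequality give
\[
\Var(N_k\,|\,\cH_{k-1})\leq K^2\sum_y\Big(\sum_u\rho_k(u)\gamma^{|y-u|}\Big)^2
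\leq K^2\Gamma^2\sum_u\rho_k(u)^2 .
\]
The last sum equals $\bP(S_k=S'_k\,|\,x)$.
\end{proof}

Next we note that the walks can be steered. Suppose that $q_{a,v}>0$ and $q_{a,v'}>0$, where $v=v'$ is allowed. Given $\cF_{j-1}$, $S_j$ and $S'_j$, both walks find the state $a$ at time $j$ with probability at least $(1-\lambda)^2$, whether or not they occupy the same site. Therefore, for all $k\geq0$ and $\ell\geq1$,
\begin{equation}
\label{EqSteer}
\bP\big(S_{j+1}-S_j=v,\ S'_{j+1}-S'_j=v'\text{ for }k<j<k+\ell\,\big|\,\cF_k\big)\geq c_\ell,
\end{equation}
where $c_\ell=\big((1-\lambda)^2q_{a,v}q_{a,v'}\big)^{\ell-1}>0$.

\begin{lemma}
\label{lm-meet}
If some $q_a$ is not a point mass, then $\sum_{k=1}^n\bP(S_k=S'_k)\leq C\sqrt n$.
\end{lemma}

\begin{proof}
Take $v\neq v'$ in the support of $q_a$, let $w=(v-v')/|v-v'|$, and fix an integer $\ell\geq8K+2R+2$. For $k\leq n+\ell$ put
\[
Y_k=\langle w,S_k-S'_k\rangle,\qquad Z_k=\bE(Y_{n+\ell}\,|\,\cF_k),\qquad U_k=\max(Z_k-4K,0).
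\]
Then $U_k$ is a nonnegative submartingale, and $|Z_k-Y_k|\leq4K$ by \eqref{EqMart} applied to both walks.

Suppose that $S_k=S'_k$, with $k\leq n$. Then $U_k=0$. If moreover the event in \eqref{EqSteer} occurs, then $Y_{k+\ell}\geq\ell-1-2R\geq8K+1$, so $U_{k+\ell}\geq1$. Thus $\bE(U_{k+\ell}-U_k|\cF_k)$ is at least $c_\ell$ on $\{S_k=S'_k\}$, and it is nonnegative elsewhere. Taking expectations and telescoping,
\[
c_\ell\sum_{k=1}^n\bP(S_k=S'_k)\leq\sum_{k=1}^n\big(\bE U_{k+\ell}-\bE U_k\big)
\leq\ell\,\bE U_{n+\ell}\leq\ell\,\bE|Y_{n+\ell}| .
\]
Finally, $\bE|Y_{n+\ell}|\leq2\bE|\hS_{n+\ell}|\leq C\sqrt n$ by \eqref{EqMom}.
\end{proof}

\section{Proof of Theorem \ref{th-main}}

\begin{proof}[Proof of (a)]
Lemma \ref{lm-drift} gives $\bE(S_n)/n\to\bv$. Fix $w\in\bR^d$, on which constants may now depend, and put
\[
X_n=\langle w,\hS_n\rangle,\qquad\varphi_n(t)=\bE e^{itX_n},\qquad\sigma_m^2=\frac1m\bE X_m^2 .
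\]
By Lemma \ref{lm-drift} we have $|\bE X_m|\leq C$, $\sigma_m^2\leq C$ and $\bE|X_m|^3\leq Cm^{3/2}$.

Let $1\leq m\leq n$, $k=\lfloor n/m\rfloor$ and $t=n^{-1/2}$. By \eqref{EqForget}, $|\varphi_{j+m}(t)-\varphi_j(t)\varphi_m(t)|\leq Ct$ for every $j$. Iterating this, and using \eqref{EqMom} for the last $n-km$ steps, we get
\[
|\varphi_n(t)-\varphi_m(t)^k|\leq Ct\,(k+\sqrt m).
\]
By Taylor's formula,
\[
\big|\varphi_m(t)-e^{-m\sigma_m^2/(2n)}\big|\leq C\big(t+(m/n)^{3/2}\big).
\]
Both terms on the left have modulus at most $1$, so their $k$th powers differ by at most $k$ times this bound. Since $0\leq1-km/n\leq m/n$, we conclude that
\begin{equation}
\label{EqBlock}
\Big|\bE e^{iX_n/\sqrt n}-e^{-\sigma_m^2/2}\Big|\leq C\Big(\frac{\sqrt n}{m}+\sqrt{\frac mn}\,\Big).
\end{equation}

This estimate also forces $\sigma_m^2$ to converge. If $m\leq m'\leq2m$, apply it to $m$ and to $m'$ with the same $n=\lceil2m^{3/2}\rceil$. As the $\sigma_m$ are bounded, we find $|\sigma_{m'}^2-\sigma_m^2|\leq Cm^{-1/4}$. Summing along $m,2m,4m,\dots$ extends this to all $m'\geq m$. So $\sigma_m^2$ converges for every $w$. By polarization, the matrices $\frac1m\bE(\hS_m\hS_m^{\,T})$ converge to a nonnegative symmetric matrix, whose nonnegative square root we call $\Sigma$.

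Taking $m=\lceil n^{2/3}\rceil$ in \eqref{EqBlock} gives
\[
\bE e^{i\langle w,\hS_n\rangle/\sqrt n}\to e^{-\langle w,\Sigma^2w\rangle/2}\qquad\text{for all }w\in\bR^d,
\]
which is the CLT. By Lemma \ref{lm-mix}(a), changing the law of $x^0$ changes the left side by at most $Cn^{-1/2}$, so $\Sigma$ does not depend on that law.
\end{proof}

\begin{proof}[Proof of (b)]
Let $|w|=1$ and keep the notation $X_n$. By hypothesis there are $a$ and $v$ with $q_{a,v}>0$ and $\beta:=|\langle w,v-\bv\rangle|>0$. Fix $\ell$ with $(\ell-1)\beta\geq4K+2R+1$, and let $M_k=\bE(X_n|\cF_k)$. For $k+\ell\leq n$, on the event in \eqref{EqSteer} with $v'=v$, the bound \eqref{EqMart} gives
\[
|M_{k+\ell}-M_k|\geq(\ell-1)\beta-2R-4K\geq1 .
\]
Martingale increments are orthogonal, so $\bE X_n^2\geq c_\ell\lfloor n/\ell\rfloor$. Hence $\langle w,\Sigma^2w\rangle\geq c_\ell/\ell>0$.
\end{proof}

\begin{proof}[Proof of (c)]
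Suppose that some $q_a$ is not a point mass. By conditioning on $x^0$ we may assume that $x^0$ is deterministic. Let $F$ be Lipschitz with compact support. The function $z\mapsto F((z-m\bv)/\sqrt m)$ has Lipschitz constant at most $C_Fm^{-1/2}$, so Lemmas \ref{lm-var} and \ref{lm-meet} give
\[
\Var\Big(\bE\big(F(\hS_m/\sqrt m)\,|\,x\big)\Big)\leq C_F\,m^{-1/2}.
\]
This is summable along the cubes $m=j^3$. By (a) and the Borel--Cantelli lemma, $\bE(F(\hS_m/\sqrt m)|x)$ converges almost surely, along the cubes, to the integral of $F$ against $\cN(0,\Sigma^2)$. Let $F$ range over a countable family that is uniformly dense in the continuous functions with compact support. We obtain that, for almost every $x$, the conditional law of $\hS_m/\sqrt m$ converges to $\cN(0,\Sigma^2)$ along the cubes.

For general $n$, let $m(n)$ be the largest cube not exceeding $n$. Then $n-m(n)\leq7n^{2/3}$, and \eqref{EqMom} yields
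\[
\sum_{n\geq1}\bE\,\bigg|\frac{\hS_n-\hS_{m(n)}}{\sqrt n}\bigg|^8\leq C\sum_{n\geq1}n^{-4/3}<\infty .
\]
So, for almost every $x$, the same series with $\bE(\,\cdot\,|x)$ in place of $\bE$ converges, and $(\hS_n-\hS_{m(n)})/\sqrt n\to0$ in conditional probability. Since $m(n)/n\to1$, the quenched CLT holds along the whole sequence.

Finally, if every $q_a$ is a point mass, then $S_n$ is a function of $x$. Its conditional law is a point mass, and point masses cannot converge to $\cN(0,\Sigma^2)$ when $\Sigma\neq0$.
\end{proof}

\end{document}
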